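\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\rC}{\mathrm C}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the sharp kinetic trace theorem}
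\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the classification of kinetic trace
  estimates with weights $\min\{|v\cdot n|,|v\cdot n|^p\}$ due to Niebel and
  Valentini. One explicit three-term multiplier yields both the natural
  estimate on a half-space and the endpoint estimate on bounded
  $\rC^{1,1/(p+1)}$ domains with bounded or spherical velocities. It is built
  from the distance to the boundary and a Lipschitz envelope of the normal
  velocity, and its errors are absorbed by the one-dimensional Sobolev
  inequality. No flattening, mollification or dyadic decomposition is needed.
  One family of stationary solutions of free transport gives both the
  counterexamples below the regularity threshold and the Gaussian
  counterexamples for $p<2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
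\tableofcontents

\section{Introduction}

\subsection{The kinetic trace problem}

Let $\Omega\subset\R^d$ be a half-space or a bounded $\rC^1$ domain, with
outward unit normal $n$. Given a velocity space $(V,\mu)$, put
$\Gamma:=\partial\Omega\times V$ and $T:=v\cdot\nabla_x$. Weak solutions of
stationary kinetic Fokker--Planck equations are measured by the energy
\[
  \cE(f):=\norm{f}_{\rL^2(\Omega;\rH^1_\mu)}^2
  +\norm{Tf}_{\rL^2(\Omega;\rH^{-1}_\mu)}^2 .
\]
Here $\norm{g}_{\rH^1_\mu}^2=\int_V(g^2+|\nabla_vg|^2)\dd\mu$, and
$\rH^{-1}_\mu$ is the dual of $\rH^1_\mu$ with pivot $\rL^2_\mu$. The trace
problem asks which boundary integrals of $f^2$ this energy controls. The
divergence theorem gives
\begin{equation}\label{eq:green}
  \int_\Gamma mf^2\,v\cdot n
  =\int_{\Omega\times V}\bigl((Tm)f^2+2mf\,Tf\bigr)
\end{equation}
for a multiplier $m(x,v)$. To obtain the natural weight $|v\cdot n|$ on the
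left, $m$ must jump at the grazing velocities $v\cdot n=0$. To estimate the
last term by $\cE(f)$, one must differentiate $m$ in $v$.

For Gaussian velocities, the validity of the natural estimate is
Question~1.8 of Albritton, Armstrong, Mourrat, and Novack \cite{AAMN}. Niebel
and Valentini \cite{NV} settled it as part of a sharp classification covering
four velocity models. Our purpose is to give a simpler proof of that
classification.

\subsection{Classification}

We keep the terminology of \cite{NV}.
\begin{itemize}[leftmargin=*]
  \item The \emph{unrestricted Lebesgue} and \emph{unrestricted Gaussian
        models} have $V=\R^d$, with Lebesgue measure $\mathcal L^d$ and with
        $\dd\gamma_d=(2\pi)^{-d/2}e^{-|v|^2/2}\dd v$, respectively.
  \item The \emph{bounded-support Euclidean model} uses either of these
        measures, but admits only functions that vanish for $|v|>L$, where
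        $L>0$ is given.
  \item The \emph{spherical model} has $V=\Sph^{d-1}$, with surface measure
        $\sigma$ and the tangential gradient $\nabla_v$.
\end{itemize}
The last two are the \emph{bounded-velocity models}.

Let $\cD:=\rC_c^\infty(\overline\Omega\times V;\R)$. Integrals over
$\Omega\times V$ and $\Gamma$ with no measure displayed refer to
$\dd\mu\dd x$ and $\dd\mu\dd S$. For $1\le p<\infty$, set
\[
  \alpha_p:=\frac1{p+1},\qquad
  \omega_p(s):=\min\{s,s^p\},\qquad
  \cT_p(f):=\int_\Gamma f^2\,\omega_p(|v\cdot n|).
\]
The \emph{$\omega_p$-trace estimate} is the assertion that
$\cT_p(f)\le C\cE(f)$ for all $f\in\cD$ admitted by the model. Constants
$c,C>0$ may depend on $d$, $p$, $\Omega$ and, where it is present, $L$.

\begin{theorem}[Niebel--Valentini {\cite[Theorem~1.1]{NV}}]\label{thm:main}
  For $1\le p<\infty$, the $\omega_p$-trace estimate behaves as follows.
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
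    \item In both unrestricted models, it holds on half-spaces, $d\ge1$.
    \item In the unrestricted Lebesgue model, it holds on no bounded $\rC^1$
          domain, $d\ge1$.
    \item In the unrestricted Gaussian model on any bounded $\rC^{1,1}$
          domain, $d\ge2$, it holds if and only if $p\ge2$.
    \item In the bounded-support Euclidean model, with $d\ge2$, any $L>0$ and
          either measure, it holds on all bounded $\rC^{1,\alpha}$ domains
          when $\alpha\ge\alpha_p$. When $0<\alpha<\alpha_p$, it fails on some
          bounded strictly convex domain that is $\rC^{1,\alpha}$ but not
          $\rC^{1,\beta}$ for any $\beta>\alpha$.
    \item Both conclusions of \textup{(iv)} are also true in the spherical
          model, $d\ge2$.
    \item On a bounded interval, it holds in the unrestricted Gaussian model,
          in the bounded-support Euclidean model and for $V=\Sph^0$, but not
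          in the unrestricted Lebesgue model.
  \end{enumerate}
\end{theorem}

\begin{table}[htbp]
  \centering\small
  \caption{Where the parts of Theorem~\ref{thm:main} are proved.}
  \label{tab:parts}
  \begin{tabular}{@{}lll@{}}
    \toprule
    Part & Method & Reference\\
    \midrule
    (i); estimates in (iv), (v) & Three-term multiplier
      & Thm.~\ref{thm:positive}\\
    (ii) & Velocity dilation & Prop.~\ref{prop:lebesgue}\\
    Estimate in (iii) & Silvestre's multiplier & Prop.~\ref{prop:gaussian}\\
    Failure in (iii), (iv), (v) & Transport-invariant packet
      & Thm.~\ref{thm:negative}, Lem.~\ref{lem:domains}\\
    (vi) & Cut-off at the endpoints & Sec.~\ref{sec:one}\\
    \bottomrule
  \end{tabular}
\end{table}

\begin{remark}[Scope]
  As in \cite{NV}, the theorem concerns smooth functions. Trace operators and
  Green's formula on the energy spaces are deduced from it by density in
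  \cite[Section~7]{NV}. We neither use nor reprove those density results.
\end{remark}

\subsection{The multiplier on a half-space}

Let $\Omega=\{x_d>0\}$, $y=x_d$ and $w=v\cdot n=-v_d$. Take $m$ odd in $w$,
zero for $|w|\le y^{1/3}$, and
\[
  m=1+\frac{y^{1/3}}{w}-\frac{2y}{w^3}\qquad\text{for }w>y^{1/3}.
\]
In the latter region, $Tm=-\frac13y^{-2/3}+2w^{-2}$. Thus the first term of $m$
produces the boundary weight, the second produces the Hardy weight $y^{-2/3}$
with a favourable sign, and the third makes $m$ continuous. Inserting $m$ in
\eqref{eq:green} leads to
\[
  \int_\Gamma f^2|w|+\frac13H
  \le C\int_{\Omega\times V}\frac{f^2}{y^{2/3}+w^2}+C\cE(f),
  \qquad H:=\int_{\Omega\times V}\frac{f^2}{y^{2/3}}.
\]
Near $w=0$, the weight on the right is as large as the Hardy weight. However,
its integral in $w$ is only $\pi y^{-1/3}$. The one-dimensional Sobolev
inequality therefore bounds the integral on the right by
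$CH^{1/2}\cE(f)^{1/2}$, and it can be absorbed whatever the size of $C$.

\subsection{The passage to curved boundaries}

Since no constant has to be small, the normal velocity $w>0$ in the formula for
$m$ may be replaced by a function $a$ that is merely comparable to it. For the
weight $|w|^p$ we need $|\nabla_va|\le C$ and $|Ta|\le Ca^{-p}$. With bounded
velocities, the second condition holds if $a^{p+1}$ is Lipschitz in $x$. Now
the $(p+1)$-th power of a nonnegative $\rC^{0,1/(p+1)}$ function is comparable
to its largest $1$-Lipschitz minorant. This is how we construct $a$, and it is
the only point in the proof of the estimate where the H\"older continuity of
$n$ is used.

\subsection{A common source of failure}

Every function of $v$ and of the angular momentum $v_1x_d-v_dx_1$ is annihilated
by $T$. Cutting off in these variables selects the chords of length
$O(\ell)$ through a convex tip of $\Omega$. At a $\rC^{1,\alpha}$ tip and at
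fixed speed, the resulting packet has
$\cT_p/\cE\ge c\ell^{\alpha(p+1)-1}$. At a $\rC^{1,1}$ tip and at speed
$\ell^{-1/2}$, the same packet gives $\cT_p/\cE\ge c\ell^{p/2-1}$ in the
Gaussian model. No $\rH^{-1}_\mu$ norm has to be estimated, and no lower bound
on the variation of the normal is needed.

\subsection{Previous literature}

\subsubsection*{Trace estimates}
When $Tf$ lies in the same Lebesgue space as $f$, weighted trace theorems go
back to Cessenat \cite{Cessenat}. For an $\rH^{-1}$-valued transport
derivative, the natural estimate in one dimension is due to Baouendi and
Grisvard \cite{BG}, and a local $\omega_2$-estimate on $\rC^{1,1}$ domains to
Silvestre \cite[Proposition~4.3]{Silvestre}. Valentini \cite{Valentini} bounds
each one-sided flux in terms of the other and the energy. After \cite{NV},
Egger and Schlottbom \cite{ES} treated spherical velocities on intersections of
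balls of a fixed radius, with the smaller weight $\tau|v\cdot n|$, where $\tau$
is the chord length. Their multiplier is the exit time, which, like our
function $a$, is Lipschitz in $v$ because it is an infimum of Lipschitz
functions.

\subsubsection*{The proof of Niebel and Valentini}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{NV}. On a half-space, it combines an overshooting sign profile, depending
on a small parameter, with a Poincar\'e inequality \cite[Section~2]{NV}. On
bounded domains, it localises and flattens the boundary and then uses two
further multipliers \cite[Section~6]{NV}. The first, based on a
height-dependent mollification of the slope, gives a Hardy inequality. The
second, a dyadic sum with a separate mollification for each term, gives the
trace. The Gaussian and bounded-velocity counterexamples are two different
constructions \cite[Sections~4 and~5]{NV}.

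\subsubsection*{Borrowed ideas}
We assume no result of \cite{NV}, but we owe several ideas to that paper: the
grazing scale $y^{1/(p+2)}$, the coupling of the trace with a Hardy inequality
through an overshooting multiplier, and radial thickening. The middle term of
our multiplier corresponds to the tail of their Hardy multiplier. The geometry
in Lemma~\ref{lem:domains} is theirs, and our packet is a variant of their
spherical one. Sections~\ref{sec:unrestricted} and~\ref{sec:one} essentially
follow their arguments, which were already short.

The Lipschitz envelope is the classical Pasch--Hausdorff construction, also
used by McShane; see \cite{McShane} and \cite[Chapter~9]{RW}. Exploiting the
thinness of a slab of velocities is familiar from averaging lemmas \cite{GLPS}.
What is new here is the absorption of all errors through
Lemma~\ref{lem:slab}, the resulting explicit multiplier with its envelope, and
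the use of one packet for all three geometric counterexamples.

\subsection{Proof architecture and outline}

Section~\ref{sec:positive} treats the half-space and the bounded-velocity
estimates together. Section~\ref{sec:unrestricted} contains the Lebesgue
counterexample and the Gaussian $\omega_2$-estimate,
Section~\ref{sec:negative} the remaining counterexamples, and
Section~\ref{sec:one} the case of an interval; see Table~\ref{tab:parts}.
Beyond elementary analysis, we use only standard facts about Lipschitz
functions \cite{EG}: they extend from arbitrary sets, they are differentiable
almost everywhere, their gradient vanishes almost everywhere on their zero set,
and they satisfy the divergence theorem.

\section{The half-space and the bounded-velocity models: trace estimates from one multiplier}
\label{sec:positive}

Let $(V,\mu)$ be $(\R^d,\mathcal L^d)$, $(\R^d,\gamma_d)$ or, if $d\ge2$,
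$(\Sph^{d-1},\sigma)$. We consider two settings, each with a set $W$ of
admitted velocities:
\begin{itemize}
  \item[(H)] $\Omega$ is a half-space, $p=1$, and $W:=V$;
  \item[(B)] $\Omega$ is a bounded $\rC^{1,\alpha_p}$ domain, $1\le p<\infty$,
        and $W:=V\cap\overline B_L$.
\end{itemize}
On the sphere we take $L=1$. Write $y(x):=\dist(x,\partial\Omega)$.

\begin{theorem}[Trace and Hardy estimate]\label{thm:positive}
  In both settings, every $f\in\cD$ supported in $\overline\Omega\times W$
  satisfies
  \begin{equation}\label{eq:positive}
    \int_\Gamma f^2|v\cdot n|^p+\int_{\Omega\times V}y^{-2/(p+2)}f^2
    \le C\cE(f).
  \end{equation}
\end{theorem}

Since $\omega_p(s)\le s$ for every $p$, setting (H) gives
Theorem~\ref{thm:main}(i). Since $\omega_p(s)\le s^p$, and a bounded
$\rC^{1,\alpha}$ domain with $\alpha\ge\alpha_p$ is $\rC^{1,\alpha_p}$, setting
(B) gives the estimates in (iv) and (v).

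\subsection{Two elementary inequalities}

\begin{lemma}[Green inequality]\label{lem:green}
  Let $\Omega$ be a half-space or a bounded $\rC^1$ domain, and let $f\in\cD$.
  If $m$ is locally Lipschitz on $\overline\Omega\times V$ and $|m|\le M$ on
  $\supp f$, then
  \[
    \int_\Gamma mf^2\,v\cdot n
    \le\int_{\Omega\times V}\bigl(Tm+2|\nabla_vm|^2\bigr)f^2+(1+2M^2)\cE(f).
  \]
\end{lemma}

\begin{proof}
  For each $v$, the field $x\mapsto mf^2v$ is Lipschitz with compact support,
  so \eqref{eq:green} holds. By duality,
  \[
    2\int_{\Omega\times V}mf\,Tf
    \le\norm{Tf}_{\rL^2(\Omega;\rH^{-1}_\mu)}^2
    +\norm{mf}_{\rL^2(\Omega;\rH^1_\mu)}^2 .
  \]
  The product rule bounds the last term by
  $2M^2\norm f_{\rL^2(\Omega;\rH^1_\mu)}^2
  +2\int_{\Omega\times V}|\nabla_vm|^2f^2$.
\end{proof}

In the Euclidean models, let $\varphi$ be the Lebesgue density of $\mu$. If
$\mu=\gamma_d$, $g\in\rC_c^\infty(\R^d)$ and $G=\varphi^{1/2}g$, then
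$\varphi^{1/2}\nabla g=\nabla G+\frac v2G$. Squaring and integrating the cross
term by parts gives
\begin{equation}\label{eq:moment}
  \int|\nabla G|^2\dd v+\frac14\int|v|^2g^2\dd\gamma_d
  =\int\Bigl(|\nabla g|^2+\frac d2g^2\Bigr)\dd\gamma_d
  \le C\norm g_{\rH^1_\gamma}^2 .
\end{equation}

\begin{lemma}[Grazing velocities]\label{lem:slab}
  For every unit vector $e$, every $\rho>0$ and every $g\in\rC_c^\infty(V)$,
  \[
    \int_V\frac{g^2}{\rho^2+(v\cdot e)^2}\dd\mu
    \le\frac{C_d}{\rho}\norm g_{\rL^2_\mu}\norm g_{\rH^1_\mu}.
  \]
\end{lemma}

\begin{proof}
  Let $\mu=\mathcal L^d$. On each line parallel to $e$ we have
  $\sup g^2\le\int|g\,\partial_eg|$, and the weight has integral $\pi/\rho$.
  Integrate over these lines and apply the Cauchy--Schwarz inequality.

  For $\mu=\gamma_d$, apply the Lebesgue case to $G=\varphi^{1/2}g$ and use
  \eqref{eq:moment}.

  For $\mu=\sigma$, apply it to $G(r\theta)=\vartheta(r)g(\theta)$, with a fixed
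  nonzero $\vartheta\in\rC_c^\infty(\frac12,1)$. In polar coordinates, the
  $\rL^2$ and $\rH^1$ norms of $G$ are bounded by constant multiples of those of
  $g$. Since $|r\theta\cdot e|\le|\theta\cdot e|$ for $r\le1$, the left-hand
  side for $G$ is at least a constant multiple of that for $g$.
\end{proof}

\subsection{A Lipschitz envelope of the normal velocity}

For $x\in\overline\Omega$, choose a nearest point $\xi_x\in\partial\Omega$ and
put
\[
  w(x,v):=v\cdot n(\xi_x).
\]
Then $w=v\cdot n$ on $\Gamma$. For $x\in\Omega$, the segment from $x$ to
$\xi_x$ has direction $n(\xi_x)$, and the $1$-Lipschitz function $y$ decreases
along it at unit rate. Hence $\nabla y(x)=-n(\xi_x)$ wherever $y$ is
differentiable. In particular, $w$ is measurable and
\begin{equation}\label{eq:Ty}
  Ty=-w\qquad\text{almost everywhere}.
\end{equation}
With $s_+:=\max\{s,0\}$, define $a\ge0$ on $\overline\Omega\times V$ by
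\begin{equation}\label{eq:a}
  a(x,v)^{p+1}:=\min_{\xi\in\partial\Omega}
  \Bigl\{(v\cdot n(\xi))_+^{p+1}+\bigl(|x-\xi|-y(x)\bigr)\Bigr\}.
\end{equation}
Both summands are nonnegative.

\begin{lemma}[Envelope]\label{lem:envelope}
  The function $a^{p+1}$ is locally Lipschitz. On $\overline\Omega\times W$,
  \begin{equation}\label{eq:compare}
    a\le w_+\le C\bigl(a+y^{1/(p+2)}\bigr),
  \end{equation}
  and at almost every point of $\Omega\times W$ where $a>0$,
  \begin{equation}\label{eq:derivatives}
    |\nabla_va|\le1,\qquad |Ta|\le Ca^{-p}.
  \end{equation}
\end{lemma}

\begin{proof}
  In setting (H), $a=(v\cdot n)_+$ does not depend on $x$, and all claims are
  clear. Consider (B).

  The expression in braces in \eqref{eq:a} is $2$-Lipschitz in $x$ and locally
  Lipschitz in $v$, uniformly in $\xi$. The minimum inherits these properties,
  so $(p+1)a^p|Ta|\le2L$. For fixed $x$ and $\xi$, the $(p+1)$-th root of the
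  same expression is $1$-Lipschitz in $v$, by the triangle inequality for the
  $\ell^{p+1}$ norm on $\R^2$. Hence $a(x,\cdot)$ is $1$-Lipschitz too.

  The choice $\xi=\xi_x$ gives $a\le w_+$. If $\xi$ is a minimiser, then
  $v\cdot n(\xi)\le a$ and $|x-\xi|\le y+a^{p+1}$, so
  $|\xi-\xi_x|\le2y+a^{p+1}$. As $n$ is $\alpha_p$-H\"older continuous on
  $\partial\Omega$,
  \[
    w\le a+L|n(\xi_x)-n(\xi)|
    \le a+C\bigl(2y+a^{p+1}\bigr)^{1/(p+1)}
    \le C\bigl(a+y^{1/(p+1)}\bigr).
  \]
  Finally, $y^{1/(p+1)}\le Cy^{1/(p+2)}$ because $\Omega$ is bounded.
\end{proof}

\subsection{The multiplier argument}

For $\varepsilon>0$, put $\rho:=(y+\varepsilon)^{1/(p+2)}$ and
\begin{equation}\label{eq:multiplier}
  q:=
  \begin{dcases}
    a^{p-1}+\frac{\rho^p}{a}-\frac{2\rho^{p+2}}{a^3}, & a>\rho,\\
    0, & a\le\rho,
  \end{dcases}
  \qquad m(x,v):=q(x,v)-q(x,-v).
\end{equation}
The parameter $\varepsilon$ only removes the singularity at $y=0$. No constant
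below depends on it.

\begin{lemma}[Three-term multiplier]\label{lem:multiplier}
  The function $m$ is locally Lipschitz on $\overline\Omega\times V$, and
  $|m|\le C$ on $\overline\Omega\times W$. Almost everywhere on
  $\Omega\times W$,
  \begin{equation}\label{eq:bulk}
    Tm+2|\nabla_vm|^2\le-\frac1{3\rho^2}+\frac{C}{\rho^2+w^2}.
  \end{equation}
  On $\partial\Omega\times W$, we have $mw\ge0$ and
  $\lim_{\varepsilon\downarrow0}mw\ge c|w|^p$.
\end{lemma}

\begin{proof}
  The three-term expression in \eqref{eq:multiplier} is a smooth function
  $\Psi(a,\rho)$ on $(0,\infty)^2$ with $\Psi(\rho,\rho)=0$. Thus
  $q=\Psi(\max\{a,\rho\},\rho)$. Both $\rho$ and
  $\max\{a,\rho\}=\max\{a^{p+1},\rho^{p+1}\}^{1/(p+1)}$ are positive and
  locally Lipschitz, so $q$ and $m$ are locally Lipschitz.

  Since $m$ and $w$ are odd in $v$, the remaining claims are invariant under
  $v\mapsto-v$, and we may assume $w\ge0$. Then $a(x,-v)=0$ by
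  \eqref{eq:compare}, so $m=q$ in a neighbourhood of $(x,v)$.

  \emph{The region $a\le\rho$.} Here $m=0$, so the left-hand side of
  \eqref{eq:bulk} vanishes almost everywhere. By \eqref{eq:compare},
  $0\le w\le C\rho$. Hence the right-hand side of \eqref{eq:bulk} is
  nonnegative once its constant is large enough.

  \emph{The region $a>\rho$.} Here \eqref{eq:compare} gives $a\le w\le Ca$.
  Moreover, $a^{p-1}\le C$, because $p=1$ in (H) and $a\le L$ in (B). With
  $s=\rho/a\in(0,1)$,
  \[
    \Psi=a^{p-1}(1+s^p-2s^{p+2}),\qquad
    \partial_a\Psi=a^{p-2}(p-1-s^p+6s^{p+2}).
  \]
  Therefore $0\le m\le2a^{p-1}\le C$ and $|\partial_a\Psi|\le Ca^{p-2}$. By
  \eqref{eq:Ty}, $T(\rho^{p+2})=-w$ and
  $T(\rho^p)=-\frac p{p+2}w\rho^{-2}$. Using \eqref{eq:derivatives} and
  $\frac p{p+2}\ge\frac13$, we obtain
  \begin{align*}
    Tm&=-\frac{p}{p+2}\,\frac wa\,\frac1{\rho^2}+\frac{2w}{a^3}
    +\partial_a\Psi\,Ta
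    \le-\frac1{3\rho^2}+\frac C{a^2},\\
    |\nabla_vm|&\le|\partial_a\Psi|\le\frac Ca .
  \end{align*}
  Since $\rho^2+w^2\le Ca^2$, this proves \eqref{eq:bulk}.

  \emph{The boundary.} We have seen that $m\ge0$ where $w\ge0$. If $y=0$ and
  $w>0$, then $a\ge cw>0$ by \eqref{eq:compare}. As $\varepsilon\downarrow0$, we
  have $\rho\to0$, and so $mw\to a^{p-1}w\ge cw^p$. The case $w=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
  The quantities
  \[
    B_\varepsilon:=\int_\Gamma mwf^2,\qquad
    H_\varepsilon:=\int_{\Omega\times V}\rho^{-2}f^2
  \]
  are finite and have nonnegative integrands. Lemmas~\ref{lem:green}
  and~\ref{lem:multiplier} give
  \[
    B_\varepsilon+\frac13H_\varepsilon
    \le C\int_{\Omega\times V}\frac{f^2}{\rho^2+w^2}+C\cE(f).
  \]
  For each $x$, apply Lemma~\ref{lem:slab} with $e=n(\xi_x)$ and
  $\rho=\rho(x)$. The Cauchy--Schwarz inequality in $x$ then yields
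  \[
    \int_{\Omega\times V}\frac{f^2}{\rho^2+w^2}
    \le C\int_\Omega\rho^{-1}\norm{f(x,\cdot)}_{\rL^2_\mu}
    \norm{f(x,\cdot)}_{\rH^1_\mu}\dd x
    \le CH_\varepsilon^{1/2}\cE(f)^{1/2}.
  \]
  By Young's inequality, $B_\varepsilon+\frac16H_\varepsilon\le C\cE(f)$. Let
  $\varepsilon\downarrow0$ and apply Fatou's lemma to obtain
  \eqref{eq:positive}.
\end{proof}

\section{Unrestricted models: the Lebesgue counterexample and the quadratic Gaussian estimate}
\label{sec:unrestricted}

\begin{proposition}[Lebesgue counterexample]\label{prop:lebesgue}
  Let $\Omega$ be a bounded $\rC^1$ domain, $d\ge1$ and $1\le p<\infty$. Then
  $\cT_p/\cE$ is unbounded in the unrestricted Lebesgue model.
\end{proposition}

\begin{proof}
  Fix a nonzero $\psi\in\rC_c^\infty(\R^d)$ and let
  $f_R(x,v):=R^{-d/2}\psi(v/R)$ for $R\ge1$. Then $Tf_R=0$ and
  $\cE(f_R)\le|\Omega|\norm\psi_{\rH^1}^2$. Since $v\cdot n\ne0$ almost
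  everywhere on $\Gamma$, monotone convergence gives
  \[
    \cT_p(f_R)=\int_\Gamma\psi(v)^2\,\omega_p(R|v\cdot n|)\longrightarrow\infty
    \qquad\text{as }R\to\infty.\qedhere
  \]
\end{proof}

\begin{proposition}[Gaussian estimate, after \cite{Silvestre,NV}]
  \label{prop:gaussian}
  Let $\Omega$ be a bounded $\rC^{1,1}$ domain, $\mu=\gamma_d$ and $p\ge2$.
  Then $\cT_p(f)\le C\cE(f)$ for all $f\in\cD$.
\end{proposition}

\begin{proof}
  Extend $n$ to a Lipschitz field $N$ on $\overline\Omega$, and put
  \[
    m(x,v):=\max\{-1,\min\{1,v\cdot N(x)\}\}.
  \]
  Then $|m|\le1$, $m\,v\cdot n=\omega_2(|v\cdot n|)$ on $\Gamma$, and
  $Tm+2|\nabla_vm|^2\le C(1+|v|^2)$ almost everywhere. Lemma~\ref{lem:green}
  and \eqref{eq:moment} give $\cT_2(f)\le C\cE(f)$. It remains to note that
  $\omega_p\le\omega_2$.
\end{proof}

\section{Gaussian and bounded-velocity models: counterexamples from one packet}
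\label{sec:negative}

Let $d\ge2$ and $0<\alpha\le1$, and write $x=(z,x_d)\in\R^{d-1}\times\R$. We say
that a bounded $\rC^{1,\alpha}$ domain has an \emph{$\alpha$-tip} if, after a
rigid motion and for some $C_0>0$,
\begin{equation}\label{eq:tip}
  0\in\partial\Omega,\qquad
  |z|^{1+\alpha}\le C_0x_d\quad\text{for all }x\in\overline\Omega .
\end{equation}
A rigid motion in $x$, with its linear part acting on $v$, preserves $\cE$,
$\cT_p$ and the velocity models. We may therefore work in the coordinates of
\eqref{eq:tip}. Since $x_d\ge0$ on $\overline\Omega$, we have $n(0)=-e_d$.

\begin{theorem}[Failure at a tip]\label{thm:negative}
  Let $\Omega$ be a bounded $\rC^{1,\alpha}$ domain with an $\alpha$-tip.
  \begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
    \item If $\alpha<\alpha_p$, the $\omega_p$-trace estimate fails in the
          spherical model, and in the bounded-support Euclidean model for every
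          $L>0$ and both measures.
    \item If $\alpha=1$ and $p<2$, it fails in the unrestricted Gaussian model.
  \end{enumerate}
\end{theorem}

Together with the next lemma, this gives the negative assertions of
Theorem~\ref{thm:main}(iii)--(v).

\subsection{Domains with a tip}

\begin{lemma}[Existence of tips]\label{lem:domains}
  Every bounded $\rC^{1,1}$ domain has a $1$-tip. For $0<\alpha<1$,
  \[
    \Omega_\alpha:=\{x\in\R^d:|z|^{1+\alpha}+|x_d-1|^{1+\alpha}<1\}
  \]
  is a bounded strictly convex $\rC^{1,\alpha}$ domain with an $\alpha$-tip,
  and it is not $\rC^{1,\beta}$ for any $\beta>\alpha$.
\end{lemma}

\begin{proof}
  Fix $x_*\in\Omega$. A point of $\overline\Omega$ farthest from $x_*$ lies on
  $\partial\Omega$. Move it to the origin so that $x_*=re_d$ with $r>0$. Then
  $|x-re_d|\le r$ on $\overline\Omega$, which implies $|z|^2\le2rx_d$.

  The function defining $\Omega_\alpha$ is coercive, strictly convex and
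  $\rC^{1,\alpha}$, and its gradient vanishes only at $e_d$. So $\Omega_\alpha$
  is bounded, strictly convex and $\rC^{1,\alpha}$. Convexity gives
  $|x_d-1|^{1+\alpha}\ge1-(1+\alpha)x_d$, hence \eqref{eq:tip} with
  $C_0=1+\alpha$. If the boundary were $\rC^{1,\beta}$ with
  $\alpha<\beta\le1$, it would be a graph $x_d=O(|z|^{1+\beta})$ near the
  origin, contradicting \eqref{eq:tip}.
\end{proof}

\subsection{The transport-invariant packet}

Fix cut-offs with values in $[0,1]$: a function $\chi\in\rC_c^\infty(-2,2)$
equal to one on $[-1,1]$, and a function $\eta\in\rC_c^\infty(B_{1/2}(e_1))$
equal to one on $B_{1/4}(e_1)$. For $0<\ell<1$, put $t:=\ell^\alpha$ and
\begin{equation}\label{eq:packet}
  g(x,v):=\eta(v)\,\chi\Bigl(\frac{v_d}{t}\Bigr)\,
  \chi\Bigl(\frac{v_1x_d-v_dx_1}{\ell t}\Bigr).
\end{equation}
This function is smooth on $\R^d\times\R^d$, and $Tg=0$.

\begin{lemma}[Packet estimates]\label{lem:packet}
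  Let $\Omega$ be as in Theorem~\ref{thm:negative}, and let $(V,\nu)$ be
  $(\R^d,\mathcal L^d)$ or $(\Sph^{d-1},\sigma)$. For all small $\ell$ and all
  $0<R\le1/t$,
  \begin{gather}
    \int_\Omega\int_Vg^2\dd\nu\dd x\le C\ell^dt^2,\qquad
    \int_\Omega\int_V|\nabla_vg|^2\dd\nu\dd x\le C\ell^d,
    \label{eq:packet-bulk}\\
    \int_{\partial\Omega}\int_Vg^2\,\omega_p(R|v\cdot n|)\dd\nu\dd S
    \ge c\,\ell^{d-1}t\,(Rt)^p,
    \label{eq:packet-boundary}
  \end{gather}
  with constants independent of $\ell$ and $R$.
\end{lemma}

\begin{proof}
  On $\Sph^{d-1}\cap B_{1/2}(e_1)$ we use the coordinates $(v_2,\dots,v_d)$, in
  which $\sigma$ has density $1/v_1\in[1,2]$. The bounds on $\nu$ below are
  then immediate for both measures.

  \emph{Step 1: the bulk.} Suppose that $x\in\overline\Omega$ and
  $g(x,v)\ne0$. Then $v_1\ge\frac12$, $|v_d|\le2t$ and
  $|v_1x_d-v_dx_1|\le2\ell t$, so
  \[
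    C_0^{-1}|z|^{1+\alpha}\le x_d\le4t(|z|+\ell).
  \]
  Thus $r=|z|/\ell$ satisfies $r^{1+\alpha}\le4C_0(r+1)$. It follows that
  $|z|\le C\ell$ and $0\le x_d\le C\ell t$. These positions have volume at most
  $C\ell^dt$, and the velocities have $\nu$-measure at most $Ct$. On this set,
  $|g|\le1$ and
  \[
    |\nabla_vg|\le C\Bigl(1+\frac1t+\frac{|x|}{\ell t}\Bigr)\le\frac Ct
  \]
  for the Euclidean gradient, and hence also for the tangential one. This
  proves \eqref{eq:packet-bulk}.

  \emph{Step 2: the boundary.} Since $\partial\Omega$ is $\rC^{1,\alpha}$ and
  $n(0)=-e_d$, boundary points near the origin satisfy
  $|n(x)+e_d|\le C|x|^\alpha$ and $0\le x_d\le C|x|^{1+\alpha}$. We can
  therefore fix $\kappa\in(0,\frac12)$, independent of $\ell$, such that
  \[
    |n(x)+e_d|\le\frac t8,\qquad 0\le x_d\le\frac{\ell t}4
    \qquad\text{on }\Sigma:=\partial\Omega\cap B_{\kappa\ell}.
  \]
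  Let $Q:=\{v\in V\cap B_{1/4}(e_1):t/2<v_d<t\}$. On $\Sigma\times Q$ we have
  $|v|\le2$, so $|v_1x_d-v_dx_1|\le\ell t$ and
  \[
    g=1,\qquad |v\cdot n|\ge v_d-|v|\,|n+e_d|\ge\frac t4 .
  \]
  For small $\ell$, we have $S(\Sigma)\ge c\ell^{d-1}$ and $\nu(Q)\ge ct$.
  Since $\omega_p$ is increasing and $\omega_p(Rt/4)=(Rt/4)^p$, this proves
  \eqref{eq:packet-boundary}.
\end{proof}

\subsection{The choice of speed}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
  In the spherical model, Lemma~\ref{lem:packet} with $R=1$ gives
  \[
    \frac{\cT_p(g)}{\cE(g)}\ge c\,\frac{t^{p+1}}{\ell}
    =c\,\ell^{\alpha(p+1)-1}.
  \]
  If $\alpha<\alpha_p$, this tends to infinity as $\ell\downarrow0$.

  In the Euclidean models, with $\dd\mu=\varphi\dd v$ and $0<R\le1/t$, set
  \[
    f(x,v):=R^{-d/2}\varphi(v)^{-1/2}g(x,v/R).
  \]
  Then $f\in\cD$ and $Tf=0$. On the support of $f$ we have $|v|\le3R/2$, and
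  hence $|\nabla\log\varphi|\le3R/2$ for both measures. The product rule, the
  substitution $v\mapsto Rv$ and Lemma~\ref{lem:packet} yield
  \[
    \cE(f)\le C\ell^d\bigl((1+R^2)t^2+R^{-2}\bigr),\qquad
    \cT_p(f)\ge c\,\ell^{d-1}t\,(Rt)^p .
  \]

  For (a), take $R=L/2$, which is admissible for small $\ell$. The velocity
  support of $f$ lies in $\overline B_{3L/4}$, and again
  $\cT_p(f)/\cE(f)\ge c\ell^{\alpha(p+1)-1}\to\infty$.

  For (b), we have $t=\ell$, and we take $R=\ell^{-1/2}$. Then
  $\cE(f)\le C\ell^{d+1}$ and $\cT_p(f)\ge c\ell^{d+p/2}$. The quotient is at
  least $c\ell^{p/2-1}$, which tends to infinity because $p<2$.
\end{proof}

\section{The one-dimensional case}
\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(vi)}]
  Let $\Omega=(0,b)$. Proposition~\ref{prop:lebesgue} covers the unrestricted
  Lebesgue model.

  In the unrestricted Gaussian and bounded-support models, choose a smooth
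  $\zeta(x)$ equal to one near $0$ and to zero near $b$. We have
  $T(\zeta f)=\zeta Tf+\zeta'vf$, and for each $x$,
  \[
    \norm{vf}_{\rH^{-1}_\mu}\le\norm{vf}_{\rL^2_\mu}\le C\norm f_{\rH^1_\mu},
  \]
  by \eqref{eq:moment} in the first model and by $|v|\le L$ in the second. So
  the energy of $\zeta f$, extended by zero to $(0,\infty)$, is at most
  $C\cE(f)$. Theorem~\ref{thm:positive} in setting (H) gives
  $\int_\R f(0,v)^2|v|\dd\mu\le C\cE(f)$. The reflection
  $(x,v)\mapsto(b-x,-v)$ gives the same bound at $b$, and
  $\omega_p(|v|)\le|v|$.

  For $V=\Sph^0$, we have $\rH^{\pm1}_\sigma=\rL^2_\sigma$, so
  \[
    \cE(f)=\sum_{v=\pm1}\norm{f(\cdot,v)}_{\rH^1(0,b)}^2,\qquad
    \cT_p(f)=\sum_{v=\pm1}\bigl(f(0,v)^2+f(b,v)^2\bigr).
  \]
  The estimate follows from the embedding $\rH^1(0,b)\subset\rC([0,b])$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
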